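# A short elementary proof of Moameni's theorem on optimal plans for $m$-twisted costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moameni proved that, for an $m$-twisted cost, every optimal transport plan is a weighted sum of at most $m$ Borel graphs. We give a one-page proof. It assumes only Kantorovich duality, inner regularity and the Radon–Nikodym theorem. The maps are written down directly, by placing the possible destinations of each point in disjoint balls. No Choquet theory, measure isomorphism, Zorn's lemma, disintegration or measurable selection theorem is used. The same proof covers the generalized twist condition and gives one family of maps that describes all optimal plans.

## 1. The theorem

Let $X$ be a complete separable Riemannian manifold (without boundary) and $Y$ a Polish space, with Borel probability measures $\mu$ and $\nu$ respectively. Let $c:X\times Y\to\mathbb R$ be bounded, continuous, and differentiable in $x$.

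A *plan* is a Borel probability measure $\gamma$ on $X\times Y$ with marginals $\mu$ and $\nu$. It is *optimal* if it minimizes $\int c\,d\gamma$ among plans. A function on $X$ is *$c$-concave* if it has the form $x\mapsto\inf_y\,[c(x,y)-\psi(y)]$. Its *domain* is the set where it is finite.

Fix $m\in\{1,2,\dots\}\cup\{\infty\}$ and let $I$ be the set of positive integers $i\le m$. We make two assumptions.

* **(T)** For all $x\in X$ and $p\in T_x^*X$, the set $\{y\in Y: D_xc(x,y)=p\}$ is finite and has at most $m$ points.
* **(D)** Every $c$-concave function is differentiable $\mu$-almost everywhere on its domain.

For finite $m$, (T) is Moameni's *$m$-twist condition*. For $m=\infty$ it is his *generalized twist condition*.

**Theorem.** *Assume (T) and (D). There are Borel maps $G_i:X\to Y$, $i\in I$, with the following property. A plan $\gamma$ is optimal if and only if there are Borel functions $\alpha_i:X\to[0,1]$ with $\sum_{i\in I}\alpha_i=1$ such that*

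$$
\gamma(E)=\sum_{i\in I}\int_X\alpha_i(x)\,\mathbf 1_E\big(x,G_i(x)\big)\,d\mu(x)
\qquad\text{for all Borel }E\subset X\times Y. \tag{1}
$$

In the notation of [7], (1) reads $\gamma=\sum_i\alpha_i(\mathrm{Id}\times G_i)_\#\mu$. The "only if" part therefore contains the main theorem of [7] (Theorem 1.3, finite $m$) and its companion (Theorem 1.4, $m=\infty$).

## 2. Earlier proofs, and what is new

The case $m=1$ is classical; see Gangbo–McCann [3], Levin [6] and Villani [10, Chapter 10].

For $m>1$ the representation (1) is due to Moameni [7], who also assumes that $\mu$ has no atoms. His proof uses the three standard facts listed in Section 3, together with four further ingredients:

1. a measure isomorphism between $(X,\mu)$ and $(X\times Y,\gamma)$;
2. Graf's description of extreme preimage measures by measurable sections [4];
3. the noncompact Choquet theorem of von Weizsäcker and Winkler [11];
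4. a repeated application of Zorn's lemma to extract a maximal family of sections [7, Proposition 3.1].

The multi-marginal version [8] uses the same method, and Moameni–Pass [9] quote the result from there. I know of no other published proof.

There are, however, shortcuts through general theorems, and I regard these as known too. Once duality shows that almost every $x$ has at most $m$ destinations, one can obtain the maps in any of three ways:

* from the Lusin–Novikov theorem on Borel sets with countable sections [5, Theorem 18.10];
* from the Kuratowski–Ryll-Nardzewski selection theorem [5, Theorem 12.13], after checking its measurability hypothesis and then discarding repeated values;
* by disintegrating $\gamma$ and measurably enumerating the atoms of the conditional measures.

Each of these leaves the central point, the existence of Borel branches, to a theorem proved elsewhere.

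**What is new here is the proof.** It removes ingredients 1–4 and puts no general theorem in their place. The branches come from the pigeonhole principle, with no iteration and no limiting process. They are Borel because projections of compact sets are compact.

The statement also gains a little over [7, Theorem 1.3]. Non-atomicity is not assumed, the maps do not depend on $\gamma$, and (1) is sufficient as well as necessary for optimality. Related results on graphs shared by different optimal plans appear in [7, §4] and [9, §4].

The individual devices have precedents. Step 1 below is the classical first-order argument, also used in [7]. Passing to a $\sigma$-compact set to make projections Borel is standard in the one-graph case; see for example [1]. Labelling points by means of a countable family of small sets is familiar from the theory of point processes [2, §9.1].

## 3. The three facts used

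**Kantorovich duality** [10, Theorem 5.10(iii)]. For a bounded continuous cost on a product of Polish probability spaces, an optimal plan exists, and there are bounded functions $\varphi,\psi$ with

$$
\varphi(x)=\inf_y\,[c(x,y)-\psi(y)],\qquad \psi(y)=\inf_x\,[c(x,y)-\varphi(x)],
$$

$$
\int\varphi\,d\mu+\int\psi\,d\nu=\min_\gamma\int c\,d\gamma .
$$

(Boundedness is automatic: each infimum has oscillation at most $2\sup|c|$.)

**Inner regularity** [5, Theorem 17.11]. For a Borel probability measure on a Polish space, every Borel set of full measure contains a $\sigma$-compact set of full measure. Here *$\sigma$-compact* means a countable union of compact sets.

**Radon–Nikodym.** A Borel measure $\mu'\le\mu$ has a nonnegative Borel density with respect to $\mu$.

## 4. The proof

For $S\subset X\times Y$ write $S_x=\{y:(x,y)\in S\}$. Fix a compatible metric $d$ on $Y$ and a countable dense set $Q\subset Y$.

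**Lemma.** *Let $S\subset X\times Y$ be $\sigma$-compact, and suppose that every $S_x$ is finite with at most $m$ points. Then there are Borel maps $G_i:X\to Y$, $i\in I$, such that $S_x=\{G_i(x):i\in I\}$ whenever $S_x\neq\emptyset$.*

*Proof.* For closed $F\subset Y$ put
$$F^*=\{x\in X:S_x\cap F\ne\emptyset\}.$$
This is the projection of the $\sigma$-compact set $S\cap(X\times F)$. So it is $\sigma$-compact, and hence Borel.

A *frame* is a finite, possibly empty, list $b=(B_1,\dots,B_n)$ of pairwise disjoint closed balls with centres in $Q$ and positive rational radii. There are countably many frames; fix an enumeration of them. Say that $b$ *fits* $x$ if each of its balls meets $S_x$. Thus $b$ fits exactly the points of the Borel set $H_b=B_1^*\cap\dots\cap B_n^*$, where $H_\emptyset=X$.

By disjointness, a frame that fits $x$ has length at most $|S_x|$. This length is attained, by enclosing the points of $S_x$ in sufficiently small balls. *Assign to $x$ the first frame of greatest length that fits it.* The set of points assigned the frame $b$ is

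$$
A_b=H_b\setminus\bigcup\big\{H_{b'}:\ b'\text{ is longer than }b,\text{ or equally long and earlier}\big\}.
$$

So the sets $A_b$ form a countable Borel partition of $X$.

On $A_\emptyset=\{x:S_x=\emptyset\}$ let every $G_i$ be constant. Now let $b=(B_1,\dots,B_n)$ with $n\ge1$, and write $B_i=B_n$ for $i>n$. For $x\in A_b$, the set $S_x$ has exactly $n$ points and meets each of the $n$ disjoint balls. Hence each $B_i$ contains exactly one point of $S_x$. Call this point $G_i(x)$. Since $n\le m$, the points $G_i(x)$, $i\in I$, exhaust $S_x$.

For closed $F\subset Y$ and nonempty $b$,
$$A_b\cap G_i^{-1}(F)=A_b\cap(B_i\cap F)^*,$$
which is Borel. So $G_i$ is Borel on each piece of the partition, and hence on $X$. $\square$

**Proof of the Theorem.**

*Step 1: the maps.* Take $\varphi,\psi$ from duality and set
$$g(x,y)=c(x,y)-\varphi(x)-\psi(y)\ge0 .$$
As infima of continuous functions, $\varphi$ and $\psi$ are upper semicontinuous. So $\Gamma=\{g=0\}=\{g\le 0\}$ is closed. For every plan $\gamma$, the integral $\int g\,d\gamma$ is the cost of $\gamma$ minus the minimal cost. Thus $\gamma$ is optimal if and only if $\gamma(\Gamma)=1$.

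By (D) and inner regularity, there are $\sigma$-compact sets $X_0\subset X$ and $Y_0\subset Y$ with $\mu(X_0)=\nu(Y_0)=1$ such that $\varphi$ is differentiable at every point of $X_0$. The set
$$S=\Gamma\cap(X_0\times Y_0)$$
is $\sigma$-compact. Every plan gives full mass to $X_0\times Y_0$, so

$$
\text{a plan }\gamma\text{ is optimal}\iff\gamma(S)=1. \tag{2}
$$

If $(x,y)\in S$, the function $g(\cdot,y)$ attains its minimum at $x$ and is differentiable there. Hence $D_xc(x,y)=D\varphi(x)$. By (T), each $S_x$ is finite with at most $m$ points. Let $G_i$ be the maps given by the Lemma.

*Step 2: the weights.* Let $\gamma$ be optimal. The graph of $G_i$ is Borel, being the zero set of $(x,y)\mapsto d(y,G_i(x))$. The sets
$$Z_i=\operatorname{graph}G_i\setminus\bigcup_{j<i}\operatorname{graph}G_j$$
are Borel, disjoint, and cover $S$. By (2), the measures $\mu_i(A)=\gamma\big(Z_i\cap(A\times Y)\big)$ add up to $\mu$. Their densities $\alpha_i=d\mu_i/d\mu$ therefore add up to $1$ outside a Borel null set. On that null set, reset $\alpha_1=1$ and all other $\alpha_i=0$.

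Since $y=G_i(x)$ on $Z_i$, every Borel set $E$ satisfies

$$
\gamma(E)=\sum_{i\in I}\int_{Z_i}\mathbf 1_E\big(x,G_i(x)\big)\,d\gamma(x,y)
=\sum_{i\in I}\int_X\mathbf 1_E\big(x,G_i(x)\big)\,\alpha_i(x)\,d\mu(x).
$$

This is (1), and Moameni's two theorems are proved.

*The converse.* An optimal plan exists, so (2) shows that $S_x\ne\emptyset$ for $\mu$-almost every $x$. For such $x$, all the points $(x,G_i(x))$ lie in $S$. A plan of the form (1) thus has $\gamma(S)=1$, and is optimal by (2). $\square$

## 5. Two remarks

**Only one potential matters.** Assumption (D) was applied only to $\varphi$. It is enough that one dual solution as in Section 3 has $\varphi$ differentiable $\mu$-almost everywhere.

**Locally twisted costs.** Replace (T) by the weaker assumption that each set $\{y:D_xc(x,y)=p\}$ is discrete. This holds under the local $m$-twist condition of [7], and in particular for $C^2$ costs with $\det D^2_{xy}c\ne0$. Then every optimal plan still has the form (1), with one countable family of maps.

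To see this, define $S$ as in Step 1 and write $Y_0=\bigcup_lK_l$ with $K_l$ compact. Each $S_x\cap K_l$ is either empty or equal to $\Gamma_x\cap K_l$, so it is compact. It is also discrete, and hence finite. The Lemma with $m=\infty$, applied to each set $S\cap(X\times K_l)$, covers $S$ by the graphs of countably many Borel maps. Step 2 then applies unchanged.

In [7] this case is reached through Proposition 1.1, which also requires $D_xc$ to be continuous and the level sets of $y\mapsto|D_xc(x,y)|$ to be compact.
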